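\documentclass[a4paper,11pt]{amsart}

\newtheorem*{theorem}{Theorem}
\newtheorem*{main_lemma}{Main Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Muranov's theorem]
{A short proof of Muranov's theorem\\ on regular file bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Answering a question of Bludov, Muranov constructed for each $n\ge63$ a torsion-free group, not virtually polycyclic, whose elements are uniquely expressible as $a_1^{k_1}\dots a_n^{k_n}$. This paper proves his theorem in full by a short argument based on Euler's formula. The argument works for all $n\ge23$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{definition}
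Elements $a_1,\dots,a_n$ of infinite order in a group $G$ form a \emph{regular file basis} if the map $(k_1,\dots,k_n)\mapsto a_1^{k_1}\dots a_n^{k_n}$ is a bijection from $\mathbb Z^n$ to $G$.
\end{definition}

Poly-$\mathbb Z$ groups have such bases. Bludov asked whether a torsion-free group with such a basis must be virtually polycyclic (\cite[Problem~13.11]{Kou}; see also \cite{Blu}). Muranov \cite{Mur2} showed that it need not be. His theorem is the following statement with $63$ in place of $23$ and $n-21$ in place of $n-11$.

\begin{theorem}
For every $n\ge23$ there is a group $G$ with pairwise distinct elements $a_1,\dots,a_n$ such that:
\begin{enumerate}
\setcounter{enumi}{-1}
\item these elements generate $G$;
\item any $n-11$ or fewer of them are a basis of a free subgroup $F$, and elements of $F$ that are conjugate in $G$ are conjugate in $F$ (so $G$ is not virtually polycyclic);
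\item each $g\in G$ equals $a_1^{k_1}\dots a_n^{k_n}$ for exactly one $(k_1,\dots,k_n)\in\mathbb Z^n$;
\item $G$ has no torsion;
\item $G$ is the direct limit of a sequence of hyperbolic groups and epimorphisms;
\item $G$ has a recursive presentation, and its word and conjugacy problems are solvable.
\end{enumerate}
\end{theorem}

The construction is Muranov's, with a convenient choice of exponents: a word $w$ that does not yet have the required form is declared equal to $x_1^m\dots x_n^m$ for a large $m$. The difficulty is the uniqueness in~(2). In \cite{Mur2} it is deduced from the theory of diagrams with selection, developed in \cite{Mur1}, through sixteen lemmas, one of which has sixteen cases.

Here the estimate on diagrams and the uniqueness are proved in a single induction. Uniqueness for smaller diagrams limits the multiple edges in a planar bipartite graph, so that Euler's formula gives the estimate directly (Section~\ref{s:main}). The estimate has a term that depends on the largest relator used, and this term reduces a minimal counterexample to two short cases (Section~\ref{s:prop}).

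No result of \cite{Mur1} or \cite{Mur2} is used. Ideas taken from those papers are identified in Section~\ref{s:comments}.

\section{Group construction}
\label{s:constr}

Fix $n\ge23$ and an alphabet $X=\{x_1,\dots,x_n\}$. All words are group words over $X$. As in \cite{Mur2}, the words $x_1^{k_1}\dots x_n^{k_n}$ with $k_j\in\mathbb Z$ are called \emph{regular}. They are reduced. Any word in which the subscripts of the letters never decrease is freely equal to a regular word.

List all reduced words as $w_1,w_2,\dots$, by length and then lexicographically, starting with the empty word. Then $|w_i|<i$. Put
\[
m_i=100^i,\qquad u_i=x_1^{m_i}x_2^{m_i}\dots x_n^{m_i},\qquad r_i=u_iw_i^{-1}.
\]
Thus
\begin{equation}
\label{e:small}
|w_i|\le m_i/100,\qquad\text{and}\qquad m_j\le m_i/100\quad\text{for }j<i.
\end{equation}

Define sets $\mathcal R_i$ and groups $G_i=\langle X\mid\mathcal R_i\rangle$ recursively, beginning with $\mathcal R_0=\emptyset$:
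\[
\mathcal R_i=
\begin{cases}
\mathcal R_{i-1}&\text{if $w_i$ equals a regular word in $G_{i-1}$,}\\
\mathcal R_{i-1}\cup\{r_i\}&\text{otherwise.}
\end{cases}
\]
Let $\mathcal R=\bigcup_i\mathcal R_i$ and $G=\langle X\mid\mathcal R\rangle$, and let $a_j$ be the image of $x_j$ in $G$. By construction, every element of $G$ is represented by a regular word.

\section{Definitions}
\label{s:def}

It is convenient to work with pictures, which are dual to van Kampen diagrams; see \cite{BP}. Let $\Sigma$ be an oriented sphere, disc or annulus, regarded as a sphere with $0$, $1$ or $2$ \emph{holes}. A \emph{picture} on $\Sigma$ over a set $\mathcal S\subseteq\mathcal R$ consists of the following.
\begin{itemize}
\item Finitely many disjoint closed discs in the interior of $\Sigma$, called \emph{vertices}.
\item Finitely many disjoint simple \emph{arcs} in the rest of $\Sigma$. An arc either is closed or has each of its two ends on $\partial\Sigma$ or on the boundary of a vertex.
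\item A letter $x_j$ and a transverse orientation on each arc, which is then called an \emph{$x_j$-arc}.
\end{itemize}
A path that is transverse to the arcs and avoids the interiors of the vertices has a \emph{label}: write $x_j$ or $x_j^{-1}$ for each crossing of an $x_j$-arc, according to its direction.

Each vertex $\Pi$ must have a base point and a \emph{reading direction} such that one turn around $\Pi$ has label $r_i$ for some $r_i\in\mathcal S$. The vertex is \emph{positive} if this direction is counterclockwise, and \emph{negative} otherwise. Its \emph{rank} is $i$ and its \emph{weight} is $m(\Pi)=m_i$. The circle $\partial\Pi$ is divided into $n$ \emph{blocks}, the $j$th of which reads $x_j^{m_i}$, and a \emph{tail}, which reads $w_i^{-1}$.

The circles of $\partial\Sigma$ also have base points. Their labels are the \emph{boundary labels}; on an annulus, both circles are read in the same direction around the annulus.

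If both ends of an arc lie on one circle, then a turn around that circle crosses the arc in opposite directions. The same is true of counterclockwise turns around two vertices joined by the arc. Hence \emph{an arc with both ends on blocks joins blocks with the same number on vertices of opposite signs}, and no arc has both ends on a segment of $\partial\Sigma$ whose label is regular.

A \emph{dipole} is an arc that joins two vertices of the same rank $i$ and opposite signs, and whose ends correspond to the same position in the word $r_i$. A picture without dipoles is \emph{reduced}. The following facts are standard \cite{BP}. Write $H=\langle X\mid\mathcal S\rangle$; the case $\mathcal S=\emptyset$ is that of the free group and of pictures without vertices.
\begin{itemize}
\item[(P1)] A word $W$ is trivial in $H$ if and only if it is the boundary label of a disc picture over $\mathcal S$. The least number of vertices in such a picture is the \emph{area} of $W$, and freely equal words have the same area. Two words are conjugate in $H$ if and only if they are the boundary labels of an annular picture over $\mathcal S$. In that case the label of any transverse path between the two base points is a conjugator.
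\item[(P2)] The two vertices of a dipole can be removed without changing the boundary labels or the other vertices. (A small circle around the dipole and its vertices has freely trivial label.) In particular, the pictures in (P1) can be taken reduced.
\item[(P3)] If no reduced spherical picture over $\mathcal S$ has a vertex, then the presentation complex of $H$ is aspherical. (Spherical pictures represent all elements of $\pi_2$, and removing a dipole is a homotopy.)
\end{itemize}
Pictures and areas are taken over $\mathcal R$ unless another set is named.

\section{The Main Lemma}
\label{s:main}

Let $N$ be the least area of a word $pq^{-1}$, where $p$ and $q$ are distinct regular words that are equal in $G$. If there are no such words, let $N=\infty$. Distinct regular words are not freely equal, so $N\ge1$. The next section shows that $N=\infty$.

Throughout this section, $\Delta$ is a reduced picture on $\Sigma$ \emph{with at most $N$ vertices}.

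\begin{definition}
A \emph{contact} is a triple $(\Pi,\Pi',k)$ such that $\Pi$ is a positive vertex, $\Pi'$ is a negative vertex, and some arc joins their $k$th blocks.
\end{definition}

\begin{lemma}
\label{l:contacts}
Let $A$ be a nonempty set of vertices of $\Delta$. There are at most $5|A|$ contacts between members of $A$, and at most $5|A|-5$ if $\Sigma$ is a disc.
\end{lemma}

\begin{proof}
Choose one arc for each of these contacts. The chosen arcs are the edges of a bipartite graph with vertex set $A$, drawn on the sphere. Consider one connected component, by itself, with $v$ vertices and $e$ edges. It suffices to prove that $e\le5v$, and that $e\le5v-5$ if $\Sigma$ is a disc. This is clear when $e\le1$, so let $e\ge2$.

Every face of the component is either a \emph{bigon}, bounded by two distinct edges, or has at least four sides. If there are $b$ bigons, Euler's formula gives $2e\ge4(2-v+e)-2b$, that is,
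\begin{equation}
\label{e:euler}
e\le2v-4+b.
\end{equation}

A bigon is bounded by two edges $\alpha,\beta$ and by segments of the boundaries of two vertices $\Pi,\Pi'$. The edges belong to different contacts; say $\alpha$ has the smaller block number. A walk around the bigon follows $\partial\Pi$ from $\alpha$ to $\beta$ and $\partial\Pi'$ from $\beta$ to $\alpha$, turning the same way around both vertices. The vertices have opposite signs. So, in their reading directions, either both segments run from $\alpha$ to $\beta$ and avoid the tails, or both run from $\beta$ to $\alpha$ and contain the tails.

Each tail borders only one face, so at most $v/2$ bigons are of the second kind. At most $h$ bigons contain a hole, where $h$ is the number of holes. Call the remaining bigons \emph{plain}.

No edge borders two plain bigons. Indeed, such bigons would be bounded by three edges between the same vertices $\Pi,\Pi'$, with block numbers $k<j<l$, the common edge having number $j$. Their union is a disc without holes. The part of $\Delta$ in this disc has fewer than $N$ vertices, since it contains neither $\Pi$ nor $\Pi'$. Its boundary label is $st^{-1}$, where
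\[
s=x_k^{a}\,x_{k+1}^{m(\Pi)}\dots x_{l-1}^{m(\Pi)}\,x_l^{c},\qquad
t=x_k^{a'}x_{k+1}^{m(\Pi')}\dots x_{l-1}^{m(\Pi')}x_l^{c'}
\]
are read on $\partial\Pi$ and $\partial\Pi'$ between the two outer edges. By the definition of $N$, the regular words $s$ and $t$ coincide. Since $k+1<l$, this gives $m(\Pi)=m(\Pi')$ as well as $a=a'$. Thus the edge with block number $k$ is a dipole, a contradiction.

Hence there are at most $e/2$ plain bigons, and $b\le v/2+h+e/2$. Now \eqref{e:euler} yields $e\le5v-8+2h$, which proves both bounds.
\end{proof}

Let $M$ be the sum of the weights of the vertices of $\Delta$, and let $m$ be the largest weight; both are $0$ if there are no vertices. Let $S$ be the number of arcs that join a block to $\partial\Sigma$.

\begin{main_lemma}
One has $nM-S\le10.01\,M$. If $\Sigma$ is a disc, then
\[
nM-S\le10.01\,M-10\,m.
\]
\end{main_lemma}

\begin{proof}
There are $nM$ ends of arcs on blocks. Of these, $S$ belong to arcs going to $\partial\Sigma$. By \eqref{e:small}, at most $M/100$ belong to arcs going to tails. The others belong to arcs with both ends on blocks. If there are $B$ such arcs, then
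\[
nM-S\le M/100+2B.
\]

For $t=1,\dots,m$, let $A_t$ be the set of vertices of weight at least $t$, and let $e_t$ be the number of contacts between its members. Each $A_t$ is nonempty, and $\sum_t|A_t|=M$. A contact $(\Pi,\Pi',k)$ accounts for at most $\min\{m(\Pi),m(\Pi')\}$ arcs, and this is exactly the number of values of $t$ for which it is counted in $e_t$. So $B\le\sum_te_t$. By Lemma~\ref{l:contacts}, this sum is at most $5M$, and at most $5M-5m$ for a disc.
\end{proof}

\begin{corollary}
\textup{(a)} $S\ge(n-11)M$. In particular, $M$ does not exceed the total length of the boundary labels.

\textup{(b)} If some eleven letters of $X$ are absent from the boundary labels, then $\Delta$ has no vertices.
\end{corollary}

\begin{proof}
Part (a) is immediate. In (b), eleven blocks of every vertex send no arc to $\partial\Sigma$. Thus $11M\le nM-S\le10.01\,M$, and $M=0$.
\end{proof}

\section{Properties of the group}
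\label{s:prop}

One construction will be used several times. Suppose that the boundary of a disc picture is divided into two paths from a point $O$ to a point $O'$, called its \emph{sides}. Let $k<l$. Let arcs $\alpha$ and $\beta$ join the $k$th and $l$th blocks of a vertex $\Pi$ to sides with regular labels, possibly to the same side.

Go from $O$ along a side to $\alpha$, along $\alpha$ to $\Pi$, along $\partial\Pi$ in the reading direction to $\beta$, along $\beta$ to the boundary, and along a side to $O'$. This path is simple: if $\alpha$ and $\beta$ end on the same side, then $\alpha$ comes first, because $k<l$. Keeping its ends fixed, push the path slightly off the boundary, off $\Pi$, and off $\alpha$ and $\beta$. Call the resulting simple transverse path a \emph{detour}.

The push affects only the crossings with $\alpha$ and $\beta$. So subscripts never decrease along the label of a detour, and this label is freely equal to a regular word of the form
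\begin{equation}
\label{e:detour}
x_1^{*}\dots x_k^{*}\;x_{k+1}^{m(\Pi)}\dots x_{l-1}^{m(\Pi)}\;x_l^{*}\dots x_n^{*},
\end{equation}
where the stars stand for integers. For $k<j<l$, the detour crosses $x_j$-arcs only where they leave the $j$th block of $\Pi$.

\begin{property}
\label{p:unique}
Each element of $G$ is represented by exactly one regular word.
\end{property}

\begin{proof}
Existence was noted in Section~\ref{s:constr}. Suppose that $N<\infty$. Take a disc picture $\Delta$ with $N$ vertices whose sides are labelled by distinct regular words $p$ and $q$. It is reduced by (P2), so the Main Lemma applies to it.

Call a block \emph{exposed} if an arc joins it to the boundary, and let $d(\Pi)$ be the number of blocks of $\Pi$ that are not exposed. Say that $\Pi$ \emph{covers a side at $j$} if $x_j$ has exponent $m(\Pi)$ in the label of that side and all $x_j$-arcs ending on that side come from $\Pi$. Two vertices cannot cover the same side at the same $j$.

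\smallskip
\emph{Step 1. If the $k$th and $l$th blocks of $\Pi$ are exposed and $k<l$, then there is a side that $\Pi$ covers at every $j$ with $k<j<l$.}

Form a detour $\gamma$ through these blocks, and let $v$ be the regular word \eqref{e:detour}. The path $\gamma$ cuts $\Delta$ into two disc pictures, whose boundary labels are freely equal to $pv^{-1}$ and $vq^{-1}$. If both had fewer than $N$ vertices, then $p=v=q$. So one of them, say the first, has no vertices, and $p=v$.

Let $k<j<l$. The $m(\Pi)$ arcs leaving the $j$th block cross $\gamma$ into the part without vertices. They cannot cross back, since $\gamma$ crosses $x_j$-arcs in one direction only. So they end on the side labelled $p$. As $p=v$, they are all the $x_j$-arcs that end there.

\smallskip
\emph{Step 2. At most two vertices have $d(\Pi)\le10$.}

Such a vertex has an exposed block among those numbered $1,\dots,11$, and another among those numbered $13,\dots,23$. By Step~1 it covers a side at $12$, and there are only two sides.

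\smallskip
\emph{Step 3. Let $i$ be the largest rank in $\Delta$. Then one of the following holds:}
\begin{enumerate}
\item[(A)] \emph{only one vertex has rank $i$, and all its blocks are exposed;}
\item[(B)] \emph{two distinct vertices $\Pi_1,\Pi_2$ of rank $i$ satisfy $d(\Pi_1)+d(\Pi_2)\le10$.}
\end{enumerate}

Clearly $\sum_\Pi d(\Pi)\,m(\Pi)\le nM-S$. By the Main Lemma,
\[
\sum_\Pi\bigl(d(\Pi)-10.01\bigr)\,m(\Pi)\le-10\,m_i.
\]
By Step~2, at most two terms are negative. By \eqref{e:small}, the term of a vertex of rank less than $i$ exceeds $-0.11\,m_i$. Therefore
\[
\sum_{\Pi\text{ of rank }i}\bigl(d(\Pi)-10.01\bigr)<-9.7.
\]
In this sum one or two terms are negative, and every other term is at least $0.99$. If only one term is negative, it must equal $-10.01$ and be the only term, which is (A). If two are negative, then $d(\Pi_1)+d(\Pi_2)<10.32$, which is (B).

\smallskip
\emph{Case} (A). Let $\Pi$ be the vertex of rank $i$. Join its first and $n$th blocks to the boundary by arcs $\alpha$ and $\beta$. Form a path as for a detour, but go around $\Pi$ the other way, backwards along the tail. The label of this path is freely equal to $x_1^aw_ix_n^b$ for some $a,b$.

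The path cuts $\Delta$ into two disc pictures, and the one not containing $\Pi$ is a picture over $\mathcal R_{i-1}$. Hence $w_i$ equals $x_1^{-a}px_n^{-b}$ or $x_1^{-a}qx_n^{-b}$ in $G_{i-1}$. Both words are freely equal to regular words. This contradicts $r_i\in\mathcal R$.

\smallskip
\emph{Case} (B). For at least $n-10\ge13$ numbers $j$, the $j$th blocks of $\Pi_1$ and $\Pi_2$ are both exposed. Let $k$ and $l$ be the least and the greatest of these numbers, so that $l-k-1\ge11$. By Step~1, each of the two vertices covers a side at all $j$ with $k<j<l$. They must cover different sides. Thus
\[
p=ycz,\qquad q=y'cz',\qquad c=x_{k+1}^{m_i}\dots x_{l-1}^{m_i},
\]
where $y,y'$ are regular words in $x_1,\dots,x_k$ and $z,z'$ are regular words in $x_l,\dots,x_n$.

Glue together the two boundary segments labelled $c$, and remove dipoles. The result is a reduced annular picture with at most $N$ vertices and with boundary labels $(y')^{-1}y$ and $z'z^{-1}$. The letters $x_{k+1},\dots,x_{l-1}$ are absent from these labels. By part (b) of the Corollary, the picture has no vertices, so the labels are conjugate in the free group. They involve disjoint sets of letters, so both are freely trivial. Hence $y=y'$ and $z=z'$, contradicting $p\ne q$.
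\end{proof}

Thus $N=\infty$, and from now on the Corollary applies to every reduced picture.

\begin{property}
\label{p:free}
If $Y\subseteq X$ and $|Y|\le n-11$, then the free group $F(Y)$ embeds naturally in $G$, and elements of $F(Y)$ that are conjugate in $G$ are conjugate in $F(Y)$.
\end{property}

\begin{proof}
By part (b) of the Corollary, a reduced disc or annular picture whose boundary labels are words over $Y$ has no vertices. So triviality or conjugacy of such words in $G$ implies the same in the free group $F(X)$, and therefore in its retract $F(Y)$.
\end{proof}

\begin{property}
\label{p:torsion}
The group $G$ has no torsion.
\end{property}

\begin{proof}
By part (b) of the Corollary, reduced spherical pictures have no vertices. By (P3), $G$ has a two-dimensional $K(G,1)$. A group with a finite-dimensional $K(G,1)$ is torsion-free \cite[Proposition~2.45]{Hat}.
\end{proof}

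\begin{property}
\label{p:limit}
Each $G_i$ is hyperbolic, and $G$ is the direct limit of the natural epimorphisms $G_0\to G_1\to\cdots$.
\end{property}

\begin{proof}
By part (a) of the Corollary, a word $W$ that is trivial in $G_i$ has area at most $|W|$ over $\mathcal R_i$. A finite presentation with a linear isoperimetric inequality defines a hyperbolic group \cite[Section~2]{ABC}. The second assertion holds because $\mathcal R$ is the increasing union of the $\mathcal R_i$.
\end{proof}

Given a finite presentation, a word and an integer, one can decide whether the word is trivial with area at most that integer; see \cite{Bri}. So the bound in the last proof gives a single algorithm that solves the word problem in $G_i$ when supplied with $\mathcal R_i$. To carry out the construction effectively, one more bound is needed.

\begin{lemma}
\label{l:length}
If $w_i$ equals a regular word $p$ in $G_{i-1}$, then $|p|\le2n^2m_i$.
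\end{lemma}

\begin{proof}
Take a reduced disc picture over $\mathcal R_{i-1}$ with sides labelled $p$ and $w_i$. Among the blocks of a vertex that are joined to the side $p$, call the first and the last \emph{extreme}. At most $2M$ arcs leave extreme blocks.

Suppose that the $j$th block of $\Pi$ is joined to the side $p$ and is not extreme. Form a detour from two arcs joining the extreme blocks of $\Pi$ to this side. Its label equals $p$ in $G$ by (P1). By \eqref{e:detour} and Property~\ref{p:unique}, the exponent of $x_j$ in $p$ is $m(\Pi)<m_i$. Hence at most $nm_i$ arcs join non-extreme blocks to the side $p$. By part (a) of the Corollary,
\[
(n-11)M\le S\le|w_i|+2M+nm_i,
\]
and so $M\le(n+1)m_i$.

Every arc that ends on the side $p$ has its other end on the side $w_i$ or on a vertex. The vertices carry at most $(n+1)M$ ends. Thus $|p|\le m_i+(n+1)^2m_i\le2n^2m_i$.
\end{proof}

\begin{property}
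\label{p:algo}
The set $\mathcal R$ is recursive, and the word and conjugacy problems in $G$ are solvable.
\end{property}

\begin{proof}
To compute $\mathcal R_i$ from $\mathcal R_{i-1}$, compare $w_i$ in $G_{i-1}$ with the finitely many regular words allowed by Lemma~\ref{l:length}. Since $|r_i|$ increases with $i$, the set $\mathcal R$ is recursive.

If $W$ is trivial in $G$, then a reduced disc picture for $W$ has $M\le|W|$, so all its ranks are at most $|W|$. Hence $W$ is trivial in $G$ if and only if it is trivial in $G_{|W|}$. This solves the word problem.

Suppose that $W$ and $W'$ are conjugate in $G$, and let $L=|W|+|W'|$. Take a reduced annular picture for them and erase its closed arcs. Since $M\le L$, at most $L+(n+1)M\le(n+2)L$ arcs remain. Join the two base points by a transverse path with as few crossings as possible. It visits no complementary region twice, so it crosses each arc at most once. Its label is therefore a conjugator of length at most $(n+2)L$. Conjugacy is thus decided by finitely many instances of the word problem.
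\end{proof}

\begin{proof}[Proof of the theorem]
Item (0) holds by construction. Property~\ref{p:unique} gives (2) and shows that the $a_j$ are distinct. Property~\ref{p:free} gives (1), since a virtually polycyclic group has no free subgroup of rank $2$. Items (3), (4) and (5) are Properties \ref{p:torsion}, \ref{p:limit} and \ref{p:algo}.
\end{proof}

\section{Comments}
\label{s:comments}

Bounding the number of boundary edges from below, by a count that treats only the long parts of the relators as small cancellation words, is the method of \cite{Mur1}. That method in turn builds on Ol'shanskii's \cite{Ols}. The Main Theorem of \cite{Mur1} covers far more general presentations than the Main Lemma above. Bounding a sum of minima over the edges of a sparse graph by a sum over its vertices is a familiar device; compare \cite{CN}.

Several steps of Section~\ref{s:prop} have precedents in \cite{Mur2}:
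\begin{itemize}
\item splicing regular paths in a minimal counterexample (Lemmas 5.4 and 5.8 there);
\item the contradiction in Case (A) (Lemma 5.11);
\item the appeal to conjugacy in Case (B) (Lemma 5.14);
\item the length bound of Lemma~\ref{l:length} (proof of Proposition 5.4).
\end{itemize}
Properties \ref{p:free}--\ref{p:algo} follow from the estimate for essentially the same reasons as in that paper.

The proof is shorter because of two changes. Lemma~\ref{l:contacts} uses the signs of the vertices and the inductive hypothesis of uniqueness, and it replaces the general theory of \cite{Mur1}. The term $-10\,m$ in the Main Lemma, together with the rapid growth of the $m_i$, gives the alternative in Step~3, which replaces the case analysis of \cite{Mur2}. The constants $23$ and $11$ are not claimed to be optimal.

\end{document}
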